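\documentclass{lms}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\zb}{\mathbb{Z}}
\newcommand{\nb}{\mathbb{N}}
\newcommand{\qb}{\mathbb{Q}}
\newcommand{\rb}{\mathbb{R}}
\newcommand{\cb}{\mathbb{C}}
\newcommand{\pb}{\mathbb{P}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\ac}{\mathcal{A}}
\newcommand{\uc}{\mathcal{U}}
\newcommand{\vc}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}{\rightarrow}
\newcommand{\susp}{\Sigma}
\newcommand{\susm}{\Sigma^{-1}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gr}{\operatorname{Gr}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\mt}{\operatorname{mt}}
\newcommand{\vdim}{\operatorname{\underline{dim}}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
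\newtheorem{prop}[theo]{Proposition}
\newnumbered{defi}{Definition}
\newnumbered{remark}{Remark}

\title[Generic bases without reddening sequences]
{Generic bases without reddening sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\classno{13F60 (primary), 16G20, 16G60, 18G80 (secondary)}

\begin{document}
\maketitle

\begin{abstract}
Let $\cat$ be a Hom-finite triangulated 2-Calabi--Yau category with a
cluster tilting object $T$, constructible cones and finite Grothendieck
group. We prove that the generic cluster characters form a basis of the
algebra spanned by all cluster characters, provided that $T$ can be joined
to its shift by steps which take place in tame reductions. A mutation is
such a step, so that this extends Qin's theorem for quivers with a reddening
sequence. As a consequence, the Caldero--Chapoton algebra with principal
coefficients of every tame finite-dimensional Jacobian algebra has a generic
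basis. This settles the case of once-punctured closed surfaces, the last open
one among marked surfaces. The proof uses Palu's multiplication formula to
compare clusters which are not related by mutations.
\end{abstract}

\section*{Introduction}

P.~Caldero and B.~Keller~\cite{CK} showed that the Caldero--Chapoton
map~\cite{CC} sends the rigid objects of a cluster category of Dynkin type to
a basis of the cluster algebra. Beyond finite type, there are too few rigid
objects. G.~Dupont~\cite{Du} proposed to use instead the generic values of the
map. His conjecture, which concerns acyclic quivers, was proved by C.~Geiss,
B.~Leclerc and J.~Schr\"oer~\cite{GLS}, who asked whether it extends to other
cluster algebras. P.-G.~Plamondon~\cite{Pl} defined generic characters for
all Jacobi-finite quivers with potential, and proved that they are linearly
independent when the exchange matrix has full rank. His study of the
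once-punctured torus shows that neither the cluster algebra nor the upper
cluster algebra is always the right algebra for them to span. G.~Cerulli
Irelli, D.~Labardini-Fragoso and J.~Schr\"oer~\cite{CLS} therefore introduced
the Caldero--Chapoton algebra, which is spanned by the characters of all
objects, and asked when the generic characters form a basis of it.

The most general answer known to us is due to F.~Qin~\cite{Q}. Under the
full rank assumption, it is positive for quivers with a reddening sequence,
that is, when the shift $\susp T$ of the initial cluster tilting object is
obtained from $T$ by mutations. This applies to all marked surfaces except
the closed surfaces with one puncture. For surfaces with boundary, see
also~\cite{GLFS2}, \cite{GLFS3}. For once-punctured closed surfaces, theta
functions were studied by Y.~Zhou~\cite{Z} and by T.~Mandel and
F.~Qin~\cite{MQ}, but the question on generic characters has, as far as we
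know, remained open. Our aim in this paper is to answer it for these
surfaces, and more generally for all tame finite-dimensional Jacobian
algebras. The potential may be degenerate, and the quiver may have loops and
2-cycles.

We use two ingredients. The first is Y.~Palu's multiplication
formula~\cite{P2}. Since it allows extension spaces of any dimension, it
shows that the character of any object is a Laurent polynomial in the
characters of the summands of any cluster tilting object, reachable or not.
The second is a way of using all these Laurent expansions at once. If the
indices of rigid objects are dense, then a large power of any element can be
multiplied by a comparatively small character so that its leading exponent
becomes the index of a rigid object. This bounds the Newton polytope of the
element from below. We then follow the plan of~\cite{Q}, which goes back
to~\cite{GHKK}: expand an element as a formal series in the generic
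characters, and show that the series is the same for $T$ and for its shift.
Our bound replaces the computation made in~\cite{Q} for a single mutation.

We do not answer the question for all Jacobi-finite quivers with potential.
For instance, we have not checked our hypothesis for the quiver $X_7$.

The paper is organized as follows. In section~\ref{section: notations}, we
recall what we need on cluster characters and state the main result. In
section~\ref{section: change}, we apply the multiplication formula to compare
cluster tilting objects. Section~\ref{section: proof} contains the proof of
the main theorem. The last section is devoted to quivers with potential and
to surfaces.

\tableofcontents

\section{Notations and main result}\label{section: notations}

Let $\cat$ be a Hom-finite, Krull--Schmidt, 2-Calabi--Yau triangulated
$\cb$-category with a cluster tilting object $T=T_1\oplus\cdots\oplus T_n$.
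Cluster tilting objects are always assumed to be basic. We assume that $\cat$
has constructible cones in the sense of~\cite[section 1.3]{P2}. By
\cite[sections 2.4 and 2.5]{P2}, this holds for stable categories of
Hom-finite Frobenius categories and for the generalized cluster categories
of~\cite{Am}. A property holds for a \emph{general} element of a vector space
if it holds on a dense open subset.

\subsection{Cluster characters}\label{ssection: characters}

Let $R$ be a cluster tilting object. The functor $F_R=\cat(R,?)$ to
$\operatorname{mod}\End R$ is full and essentially surjective, and identifies
$\add R$ with the projective modules. Put $G_R=F_R\susp$. Every object $M$
has a \emph{presentation}
$$R^-\stackrel{f}{\longrightarrow}R^+\longrightarrow M\longrightarrow\susp R^-$$
with $R^\pm\in\add R$. Its \emph{index} is $\ind_RM=[R^+]-[R^-]$, an element
of the split Grothendieck group $L_R=\zb^n$ of $\add R$. Note that $G_RM$ is
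the kernel of the morphism of injective modules $F_R\susp^2f$.

Let $B_R$ be the antisymmetric matrix with entries
$\dim\Ext^1(S_j,S_i)-\dim\Ext^1(S_i,S_j)$, where the $S_i$ are the simple
$\End R$-modules. By \cite[sections 2 and 3]{P1} and
\cite[lemma 2.6]{P2}, we have
\begin{equation}\label{eq: shift}
\ind_RM+\ind_R\susp M=-B_R\vdim G_RM,
\end{equation}
and, for any triangle $M\fl Y\fl N\stackrel{\eps}{\fl}\susp M$,
\begin{equation}\label{eq: additive}
\ind_RY=\ind_RM+\ind_RN+B_R\vdim\operatorname{Im}F_R\eps.
\end{equation}
Every rigid object belongs to $\add R'$ for some cluster tilting object $R'$,
and the indices $\ind_RR'_i$ of the indecomposable summands of $R'$ form a
basis of $L_R$ (see~\cite{DK}, \cite{AIR}).

The cluster character associated with $R$ is
$$X^R_M=x^{\ind_RM}\sum_e\chi(\gr_eG_RM)\,x^{B_Re}
\;\in\;\zb[x_1^{\pm1},\ldots,x_n^{\pm1}].$$
This is the character of~\cite{P1} evaluated at $\susp M$. It sends $R_i$ to
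$x_i$ and direct sums to products. When $R=T$, we drop it from all notations.

Write $\mt(\eps)$ for the middle term $Y$ of a triangle as
in~(\ref{eq: additive}). The function $\eps\mapsto X^R_{\mt(\eps)}$ is
constructible, and the multiplication formula \cite[Theorem 1.1]{P2} reads
\begin{equation}\label{eq: mf}
\dim\cat(N,\susp M)\;X^R_NX^R_M=\int_{\pb\cat(N,\susp M)}X^R_{\mt(\eps)}
+\int_{\pb\cat(M,\susp N)}X^R_{\mt(\eps)},
\end{equation}
where the integrals are taken with respect to the Euler characteristic.

Let $g\in L$, and write $g=[T^+]-[T^-]$ where $T^+$ and $T^-$ have no common
summand. By constructibility, the function $f\mapsto X_{\cone f}$ is constant
on a dense open subset of $\cat(T^-,T^+)$. Its value $X_g$ there is the
\emph{generic character} of index $g$ (see~\cite{Pl}).

\subsection{Generically tame algebras}\label{ssection: tame}

Let $A$ be a finite-dimensional algebra. A morphism \emph{of weight $g$} is a
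morphism $f:P^-\fl P^+$ between projective modules with no common summand
such that $[P^+]-[P^-]=g$. For any morphisms $f:P^-\fl P^+$ and
$f':Q^-\fl Q^+$ between projective modules, put
$$E(f,f')=\Hom(P^-,Q^+)\big/\big(f'\Hom(P^-,Q^-)+\Hom(P^+,Q^+)f\big).$$
Call a weight $g$ \emph{rigid} if $E(f,f)=0$ for some $f$ of weight $g$, and
\emph{tame} if $E(f,f')=0$ for some $f,f'$ of weight $g$. In particular, rigid
weights are tame. We use the following facts from~\cite[sections 3 and 4]{DF}.
\begin{itemize}
\item If $E(f,f)=0$, the orbit of $f$ under
$\operatorname{Aut}P^-\times\operatorname{Aut}P^+$ is open.
\item If $g$ is tame, a general morphism of weight $mg$ is a direct sum of
$m$ morphisms of weight $g$.
\end{itemize}
If $A=\End R$ and $f,f'$ present $M,M'$, then $E(f,f')$ is dual to
$\Hom(F_RM',G_RM)$, and we have (see \cite[section 3]{P1},
\cite[section 4]{AIR})
\begin{equation}\label{eq: ext}
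\dim\cat(M,\susp M')=\dim E(f,f')+\dim E(f',f).
\end{equation}

We say that $A$ is \emph{generically tame} if all weights are tame and the
rays through the rigid weights are dense in
$K_0(\operatorname{proj}A)\otimes\rb$. In the terminology of~\cite{AI}, the
algebra is $E$-tame and $g$-tame. Local algebras are generically tame, since
all their weights are rigid. Algebras of finite or tame representation type
are generically tame, by~\cite{GLFS2} and~\cite{PY} (see also~\cite{AI}).

\subsection{Main result}

For a summand $U$ of $R$, let $\End R/(U)$ be the quotient of $\End R$ by the
morphisms factoring through $\add U$.

\begin{defi}
Two cluster tilting objects $R$ and $R'$ form a \emph{tame pair} if they have
a common summand $U$, possibly zero, such that $\End R/(U)$ and
$\End R'/(U)$ are generically tame. Two cluster tilting objects are
\emph{linked} if they are joined by a finite chain of tame pairs.
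\end{defi}

A mutation gives a tame pair, for which both quotients are local. If $\End T$
is generically tame, then $T$ and $\susp T$ form a tame pair, with $U=0$.

Let $\ac$ be the $\zb$-span of the $X_M$, $M\in\cat$. It is a subring of
$\qb(x)=\qb(x_1,\ldots,x_n)$. We will see that the $X_{R_i}$ are non-zero
when $K_0(\cat)$ is finite, so that we can define
$$\uc=\bigcap_R\;\zb[X_{R_1}^{\pm1},\ldots,X_{R_n}^{\pm1}],$$
where $R$ runs through all cluster tilting objects.

\begin{theo}\label{theo: main}
Assume that $K_0(\cat)$ is finite and that $T$ is linked to $\susp T$. Then
$\ac=\uc$, and the generic characters $X_g$, $g\in L$, form a $\zb$-basis of
this ring. Moreover, the ring $\ac$ is finitely generated.
\end{theo}

The condition on $K_0(\cat)$ means that $B$ is invertible over $\qb$
(lemma~\ref{lem: k0}). In section~\ref{section: qp}, it will be obtained by
adding principal coefficients.

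\section{Change of cluster tilting object}\label{section: change}

In this section and the next one, the group $K_0(\cat)$ is assumed to be
finite.

\subsection{An application of the multiplication formula}

\begin{lem}\label{lem: k0}
For every cluster tilting object $R$, the matrix $B_R$ is invertible over
$\qb$.
\end{lem}

\begin{proof}
By~(\ref{eq: additive}), the index induces a map from $K_0(\cat)$ to the
cokernel of $B_R$. This map is surjective, so that the cokernel is finite.
Conversely, let us note that $K_0(\cat)$ is a quotient of this cokernel:
the surjection $L_R\fl K_0(\cat)$ kills the image of $B_R$,
by~(\ref{eq: shift}).
\end{proof}

\begin{prop}\label{prop: change}
Let $R$ be a cluster tilting object. The elements $X_{R_1},\ldots,X_{R_n}$
are algebraically independent, and for every object $M$ we have
$$X_M=X^R_M(X_{R_1},\ldots,X_{R_n}).$$
In particular, the $X_{R_i}$ generate the field $\qb(x)$, and
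$\ac\subseteq\uc$.
\end{prop}

When $R$ is obtained from $T$ by mutations, this is well known,
cf.~\cite{DWZ}, \cite{GLS}. The induction below is modelled on the use of the
multiplication formula in~\cite{CK}.

\begin{proof}
Since $B$ is invertible, we can choose a monomial order for which
$x^{Be}<1$ for all non-zero $e\in\nb^n$. The leading term of $X_M$ is then
$x^{\ind M}$. As the $\ind R_i$ form a basis of $L$, the $X_{R_i}$ are
algebraically independent.

Denote by $X'_M$ the right hand side of the equality to be proved. Both $X$
and $X'$ satisfy~(\ref{eq: mf}), and they agree on $\add R$. We argue by
induction on $\dim\cat(R,\susp M)$. If this dimension is zero, then
$M\in\add R$. Otherwise, choose $i$ such that $\cat(R_i,\susp M)\neq0$.

For a non-split triangle $M\fl Y\fl R_i\fl\susp M$, we have an exact sequence
$$\cat(R,R_i)\fl\cat(R,\susp M)\fl\cat(R,\susp Y)\fl0,$$
whose first map is non-zero. For a non-split triangle
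$R_i\fl Y\fl M\fl\susp R_i$, we have an exact sequence
$$\cat(\susp R_i,\susp R)\fl\cat(M,\susp R)\fl\cat(Y,\susp R)\fl0,$$
whose first map is again non-zero. By the 2-Calabi--Yau property, we get
$\dim\cat(R,\susp Y)<\dim\cat(R,\susp M)$ in both cases, so that $X_Y=X'_Y$.
Formula~(\ref{eq: mf}) for $N=R_i$ now gives $X_{R_i}X_M=X_{R_i}X'_M$, and
the claim follows.
\end{proof}

\subsection{Degrees}

For $m\in L_R$, we call $x_R^m=\prod X_{R_i}^{m_i}$ an \emph{$R$-monomial}.
Let $a\in\rb^n$ be a vector whose coordinates are linearly independent over
$\qb$ and such that all coordinates of $B_R^ta$ are negative. Such vectors
are dense in an open cone. Put
$$\delta\Big(\sum_mc_mx_R^m\Big)=\max\{\langle a,m\rangle\mid c_m\neq0\},$$
and extend $\delta$ to $\qb(x)$ so that $-\delta$ is a valuation. We denote
by $\vc_R$ the set of these \emph{degrees}, and by $\vc$ the union of all
$\vc_R$. By proposition~\ref{prop: change}, we have
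\begin{equation}\label{eq: leading}
\delta(X_M)=\delta\big(x_R^{\ind_RM}\big)\quad\text{for all }\delta\in\vc_R.
\end{equation}
In particular, the number $\delta(X_M)$ determines $\ind_RM$.

\begin{lem}\label{lem: degrees}
Let $\delta\in\vc$, and let $R$ be any cluster tilting object.
\begin{itemize}
\item[a)] Distinct $R$-monomials have distinct degrees. The degree of a
non-zero Laurent polynomial in the $X_{R_i}$ is thus the largest degree of an
$R$-monomial occurring in it.
\item[b)] Put $a_i=\delta(X_{R_i})$. For every object $M$, we have
$$\delta(X_M)=\langle a,\ind_RM\rangle+
\max\{\langle B_R^ta,e\rangle\mid\gr_eG_RM\neq\emptyset\}.$$
\end{itemize}
\end{lem}

\begin{proof}
Say $\delta\in\vc_{R'}$. The $\ind_{R'}R_i$ form a basis of $L_{R'}$. By
(\ref{eq: leading}), the $a_i$ are therefore linearly independent over $\qb$,
which proves a).

The linear form $\theta=B_R^ta$ is injective on $\zb^n$. Let $e$ achieve the
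maximum in b), and let $V_1$, $V_2$ be submodules of dimension vector $e$.
Then $\theta(\vdim(V_1+V_2))+\theta(\vdim(V_1\cap V_2))=2\theta(e)$, so that
$V_1+V_2$ also achieves the maximum. Hence $V_1=V_2$, and
$\chi(\gr_eG_RM)=1$ (this observation is taken from~\cite{F1}). Assertion b)
now follows from a) and proposition~\ref{prop: change}.
\end{proof}

\subsection{Minimal objects}

We say that an object $M$ is \emph{$R$-minimal} if
$\delta(X_M)\leq\delta(X_N)$ for all $\delta\in\vc$ and all objects $N$ such
that $\ind_RN=\ind_RM$.

\begin{lem}\label{lem: minimal}
Let $R$ be a cluster tilting object.
\begin{itemize}
\item[a)] For $R^\pm\in\add R$, the cone of a general morphism $R^-\fl R^+$
is $R$-minimal.
\item[b)] Rigid objects are $R$-minimal.
\item[c)] If $M$ is $R$-minimal and $\ind_RM$ is a tame weight, then $M^m$ is
$R$-minimal for all $m\geq1$.
\end{itemize}
\end{lem}

\begin{proof}
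The submodules of $G_R\cone f$ are the submodules of $F_R\susp^2R^-$ which
are killed by $F_R\susp^2f$. Since Grassmannians are projective, the set of
those $f$ for which $\gr_eG_R\cone f$ is non-empty is closed. Hence, for a
general $f$, the set $D(R^-,R^+)$ of dimension vectors of submodules of
$G_R\cone f$ is contained in the corresponding set for any other morphism
$R^-\fl R^+$.

Let $R^0\in\add R$. A general morphism $R^-\oplus R^0\fl R^+\oplus R^0$ has
an invertible component $R^0\fl R^0$. Its cone is that of its Schur
complement $R^-\fl R^+$, which is general. Thus $D(R^-,R^+)$ only depends on
$[R^+]-[R^-]$, and a) follows from lemma~\ref{lem: degrees} b).

By~(\ref{eq: ext}), a presentation of a rigid object has an open orbit, so
that b) follows from a). In the situation of c), there is, by a) and
section~\ref{ssection: tame}, an $R$-minimal object of index $m\ind_RM$ which
is a sum of $m$ objects of index $\ind_RM$. The degree of its character is at
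least $m\delta(X_M)$, for all $\delta\in\vc$.
\end{proof}

By a), we can choose, for each $g\in L$, a $T$-minimal object $M_g$ of index
$g$ such that $X_{M_g}=X_g$. We fix such a choice.

\section{Proof of theorem~\ref{theo: main}}\label{section: proof}

Until section~\ref{ssection: end}, we fix a tame pair $R$, $R'$ with common
summand $U$. Let $L_U^+$ be the set of classes of objects of $\add U$, viewed
as a subset of both $L_R$ and $L_{R'}$.

\subsection{Approximation by rigid objects}

The construction in the following lemma is the one used in $\tau$-tilting
reduction~\cite{J}.

\begin{lem}\label{lem: approx}
For every $g\in L_R$, there is $u\in L_U^+$ such that
\begin{itemize}
\item[a)] the weight $g+u$ is tame for $\End R$, and
\item[b)] there are objects $V_k$ and integers $m_k\geq1$ such that
$V_k\oplus U$ is rigid and $\frac{1}{m_k}\ind_RV_k$ tends to $g+u$.
\end{itemize}
\end{lem}

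\begin{proof}
Write $R=R^\circ\oplus U$ and $\bar A=\End R/(U)$, and decompose the elements
of $L_R$ accordingly as $h=(\bar h,h_U)$. A morphism $\bar f$ of weight
$\bar h$ between projective $\bar A$-modules lifts to a morphism
$R^-\fl R^+$ in $\add R^\circ$. There is a constant $c$, depending only on
$R$, with the following property: if all coordinates of $h_U$ are at least
$c\|\bar h\|$, then there is a left $\add U$-approximation $R^-\fl U'$, not
necessarily minimal, with $[U']=h_U$. We obtain a morphism
$f:R^-\fl R^+\oplus U'$ of weight $h$.

Any morphism from $R^-$ which factors through $\add U$ factors through $f$.
Therefore, if $f'$ is obtained in the same way from $\bar f'$, we have
$E(f,f')=E(\bar f,\bar f')$. For the same reason $E(f,0\fl U)=0$, so that
$\cat(\cone f,\susp U)=0$ by~(\ref{eq: ext}).

Choose $u$ such that all coordinates of $g_U+u$ are greater than
$c\|\bar g\|$. Since $\bar g$ is tame, we get a). By density, $\bar g$ is a
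limit of vectors $\bar h_k/m_k$, where $\bar h_k$ is a rigid weight. For large
$k$, the construction applies to $(\bar h_k,m_k(g_U+u))$, and yields the
object $V_k$.
\end{proof}

Let $M$ be an $R$-minimal object with $\ind_RM=g$. By~(\ref{eq: leading}),
the vector $\psi(g)=\ind_{R'}M$ only depends on $g$. This defines a map
$\psi:L_R\fl L_{R'}$. We define $\psi':L_{R'}\fl L_R$ in the same way. For
$\delta'\in\vc_{R'}$, put
$$\nu_{\delta'}(g)=\delta'\big(x_{R'}^{\psi(g)}\big)
=\min\{\delta'(X_N)\mid\ind_RN=g\}.$$

\begin{prop}\label{prop: psi}
\begin{itemize}
\item[a)] We have $\psi(g+u)=\psi(g)+u$ for all $g\in L_R$ and $u\in L_U^+$.
\item[b)] The map $\psi$ and the functions $\nu_{\delta'}$ extend to
continuous, positively homogeneous maps on $L_R\otimes\rb$.
\item[c)] The maps $\psi$ and $\psi'$ are mutually inverse, and every
$R$-minimal object is $R'$-minimal.
\end{itemize}
\end{prop}

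\begin{proof}
Let $\nu=\nu_{\delta'}$. Taking direct sums, we see that $\nu$ is
subadditive. In particular $\nu(g+u)\leq\nu(g)+\delta'(x_{R'}^u)$.

Let $M$ have index $g+u$ with respect to $R$, and write $u=[U']$. After
adding the identity of $U'$ to a presentation of $M$, we may assume that it
has the form $R^-\fl R^+\oplus U'$. Let $N$ be the cone of the component
$R^-\fl R^+$, so that $\ind_RN=g$. The octahedral axiom gives a triangle
$$U'\fl M\fl N\fl\susp U'.$$
Since $\cat(R',\susp U')=0$, formula~(\ref{eq: additive}) gives
$\ind_{R'}M=\ind_{R'}N+u$. This proves the opposite inequality, and hence a).

Let $g\in L_R$, and choose $u$ as in lemma~\ref{lem: approx}. By
lemma~\ref{lem: minimal} c), we have $\psi(mg+mu)=m\psi(g+u)$ for $m\geq1$.
By a), this gives $\psi(mg)=m\psi(g)$. Thus $\nu$ is subadditive and
homogeneous, and it extends to a convex, hence continuous, function on
$L_R\otimes\rb$. The coordinates of $\psi$ are linear combinations of finitely
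many of the $\nu_{\delta'}$, whence b).

By lemma~\ref{lem: minimal} b), we have $\psi(\ind_RV)=\ind_{R'}V$ for every
rigid object $V$, and similarly for $\psi'$. Hence $\psi'\psi$ fixes
$\ind_RV$. By b) and lemma~\ref{lem: approx} b), it fixes $g+u$, and by a) it
fixes $g$. By symmetry, $\psi\psi'$ is also the identity.

Finally, let $M$ be $R$-minimal of index $g$, and let $M'$ be $R'$-minimal
with $\ind_{R'}M'=\psi(g)$. Then $\ind_RM'=\psi'\psi(g)=g$. We thus have
$\delta(X_M)\leq\delta(X_{M'})$ for all $\delta\in\vc$, and $M$ is
$R'$-minimal.
\end{proof}

\subsection{A lower bound for degrees}

The next proposition is the main step of the proof. It says that no element
of $\uc$ is smaller than the generic character with the same leading term.

\begin{prop}\label{prop: bound}
Let $\delta\in\vc_R$ and $\delta'\in\vc_{R'}$. Let $M$ be an $R$-minimal
object, and let $z\in\uc$ satisfy $\delta(z)=\delta(X_M)$. Then
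$\delta'(z)\geq\delta'(X_M)$.
\end{prop}

\begin{proof}
Put $g=\ind_RM$ and $\nu=\nu_{\delta'}$. We know that
$\delta(z)=\delta(x_R^g)$, and we have to show that $\delta'(z)\geq\nu(g)$.
Let $u$, $V_k$ and $m_k$ be as in lemma~\ref{lem: approx}. By
proposition~\ref{prop: psi} a), we may replace $z$ by $zx_R^u$ and $g$ by
$g+u$. We may thus assume that $h_k/m_k$ tends to $g$, where
$h_k=\ind_RV_k$.

Let $N_k$ be an $R$-minimal object of index $h_k-m_kg$, and put
$$z_k=z^{m_k}X_{N_k}.$$
This element belongs to $\uc$, by proposition~\ref{prop: change}. By
(\ref{eq: leading}), it satisfies
$\delta(z_k)=\delta(x_R^{h_k})=\delta(X_{V_k})$.

Choose a cluster tilting object $R''$ such that $V_k\oplus U\in\add R''$.
Then $X_{V_k}$ is an $R''$-monomial, and $z_k$ is a linear combination of
$R''$-monomials. By lemma~\ref{lem: degrees} a) applied to $\delta$, the
monomial $X_{V_k}$ occurs in $z_k$. By the same lemma applied to $\delta'$,
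we get
$$m_k\delta'(z)+\nu(h_k-m_kg)=\delta'(z_k)\geq\delta'(X_{V_k})=\nu(h_k).$$
Divide by $m_k$ and let $k$ tend to infinity. By
proposition~\ref{prop: psi} b), we obtain $\delta'(z)\geq\nu(g)$.
\end{proof}

\subsection{Formal expansions}

Call a subset of $L_R$ \emph{bounded above} if, for some constant $c$, it is
contained in
$$\{B_Rv\mid v\in\qb^n,\ v_i\geq-c\text{ for all }i\}.$$
For $\delta\in\vc_R$, such a set contains only finitely many $m$ for which
$\delta(x_R^m)$ exceeds a given number. Moreover, for any non-zero $z\in\uc$,
the set
\begin{equation}\label{eq: set}
\{m\in L_R\mid\delta(x_R^m)\leq\delta(z)\text{ for all }\delta\in\vc_R\}
\end{equation}
is bounded above. Indeed, let $B_Rv^{(1)},\ldots,B_Rv^{(s)}$ be the exponents
of $z$, and let $m=B_Rv$ belong to~(\ref{eq: set}). Letting $B_R^ta$ tend to
the opposite of the $i$th basis vector, we find that
$v_i\geq\min_jv_i^{(j)}$.

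We say that $R$ is \emph{adapted} if all the objects $M_g$, $g\in L$, are
$R$-minimal and the map $g\mapsto\ind_RM_g$ is a bijection from $L$ to $L_R$.
The object $T$ is adapted. By proposition~\ref{prop: psi} c), so is every
cluster tilting object linked to $T$.

Assume that $R$ is adapted. Then $X_g$ is the sum of $x_R^{\ind_RM_g}$ and of
terms whose exponents lie in $\ind_RM_g+B_R(\nb^n\setminus\{0\})$. By
unitriangularity, every $z\in\uc$ can be written in a unique way as a
possibly infinite sum
$$z=\sum_{g\in L}c_gX_g,\qquad c_g\in\zb,$$
where the set $\{\ind_RM_g\mid c_g\neq0\}$ is bounded above and the
coefficients of the $R$-monomials are added separately. We call $(c_g)$ the
\emph{$R$-expansion} of $z$. It is the dominance order decomposition
of~\cite{Q}.

\begin{prop}\label{prop: expansion}
If $R$ is adapted, then the $R$-expansion and the $R'$-expansion of any
$z\in\uc$ coincide.
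\end{prop}

\begin{proof}
Let $(c_g)$ be the $R$-expansion of $z$. If it has finite support, there is
nothing to prove. Otherwise, fix $\delta\in\vc_R$ and enumerate the support
as $g_1,g_2,\ldots$ in such a way that $\delta(X_{g_k})$ decreases. Put
$$z_k=z-\sum_{j<k}c_{g_j}X_{g_j}\;\in\;\uc.$$
We have $\delta(z_k)=\delta(X_{g_k})$, and this number tends to $-\infty$.

Proposition~\ref{prop: bound} gives $\delta'(X_{g_k})\leq\delta'(z_k)$ for
every $\delta'\in\vc_{R'}$. Hence
$$\delta'(z_{k+1})\leq\delta'(z_k)\leq\delta'(z).$$
Consequently, the vectors $\ind_{R'}M_{g_k}$ and the exponents of the
$R'$-monomials occurring in the $z_k$ all lie in the set~(\ref{eq: set})
associated with $R'$ and $z$. This set is bounded above.

Now fix $\delta'$. The sequence $\delta'(z_k)$ either tends to $-\infty$ or
is eventually constant. In the second case, since $R'$ is adapted, there is
$h\in L$ such that $\delta'(z_k)=\delta'(X_h)$ for all large $k$.
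Proposition~\ref{prop: bound}, with $R$ and $R'$ interchanged, then gives
$\delta(z_k)\geq\delta(X_h)$ for all large $k$, a contradiction. Thus
$\delta'(z_k)$ tends to $-\infty$, and $(c_g)$ is the $R'$-expansion of $z$.
\end{proof}

\subsection{End of the proof}\label{ssection: end}

Assume that $T$ is linked to $\susp T$. After shifting the chain, we see that
$T$ is also linked to $\susm T$. Identify $L_{\susm T}$ with $L$. Then
$B_{\susm T}=B$, and by~(\ref{eq: shift}) we have
\begin{equation}\label{eq: opposite}
\ind_{\susm T}M=\ind\susp M=-\ind M-B\vdim GM
\end{equation}
for every object $M$.

Let $z\in\uc$. By proposition~\ref{prop: expansion}, its $T$-expansion
$(c_g)$ is also its $\susm T$-expansion. Let $c_g\neq0$, and write $g=Bv$
with $v\in\qb^n$. By~(\ref{eq: opposite}), the coordinates of $v$ and those
of $-v-\vdim GM_g$ are bounded from below, independently of $g$. Since
$\vdim GM_g$ is non-negative, the vector $v$ is bounded. The expansion is
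therefore finite, and the $X_g$ span $\uc$. They are linearly independent,
since their leading terms are distinct. As they lie in $\ac\subseteq\uc$,
they form a basis of $\ac=\uc$.

\begin{lem}\label{lem: support}
For every object $M$, the difference $X_M-X_{\ind M}$ is a $\zb$-linear
combination of elements $X_h$ such that $\vdim GM_h\leq\vdim GM$ and
$\vdim GM_h\neq\vdim GM$.
\end{lem}

\begin{proof}
Let $X_h$ occur in $X_M$. The $T$-expansion shows that $h=\ind M+Bp$ with
$p\in\nb^n$, and that the coefficient of $X_h$ is $1$ if $p=0$. The
$\susm T$-expansion shows that $\ind\susp M_h=\ind\susp M+Bq$ with
$q\in\nb^n$. Adding these equalities and using~(\ref{eq: shift}), we get
$\vdim GM_h=\vdim GM-p-q$.
\end{proof}

It remains to show that $\ac$ is finitely generated. For a presentation
$f:T^-\fl T^+$ of $M$, the space $GM$ is dual to the cokernel of $\cat(f,T)$.
A theorem of J.~Fei \cite[Theorem 3.6]{F2}, applied to the module $\End T$,
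thus says the following: for each $g\in L$, there is $m_0\geq1$ such that
\begin{equation}\label{eq: fei}
\min\{\dim GM\mid\ind M=mg\}=m\,\max_V\,\big(-\langle g,\vdim V\rangle\big)
\end{equation}
for all positive multiples $m$ of $m_0$, where $V$ runs through the quotient
modules of $\End T$.

Put $\ell(g)=\dim GM_g$. Since $M_g$ is $T$-minimal, formulae
(\ref{eq: leading}) and~(\ref{eq: opposite}) show that $\ell(g)$ is the least
value of $\dim GM$ for $\ind M=g$. The map $g\mapsto\ind\susp M_g$ is a
composition of maps $\psi$, so that it is homogeneous. Hence $\ell$ is
homogeneous too, and by~(\ref{eq: fei}) it is the maximum of finitely many
integral linear forms.

Cover $L\otimes\rb$ by finitely many rational polyhedral cones on which
$\ell$ is linear, and choose a finite set of generators for the monoid of
lattice points of each cone. Any $g$ is a sum $g_1+\cdots+g_s$ of generators
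of one cone. The object $M=\bigoplus M_{g_j}$ has index $g$ and satisfies
$\dim GM=\ell(g)$. By lemma~\ref{lem: support}, the difference
$X_g-X_{g_1}\cdots X_{g_s}$ is a combination of elements $X_h$ with
$\ell(h)<\ell(g)$. By induction on $\ell(g)$, the generic characters of the
chosen generators generate $\ac$. This concludes the proof of
theorem~\ref{theo: main}.

\begin{remark}
The proof only uses that $z$ is a Laurent polynomial with respect to the
cluster tilting objects which contain one of the summands $U$ met along the
chain. If the chain consists of mutations, all these objects are reachable
from $T$. In that case, we recover the fact, proved in~\cite{Q}, that the
generic characters span the upper cluster algebra.
\end{remark}

\section{Quivers with potential}\label{section: qp}

Let $(Q,W)$ be a Jacobi-finite quiver with potential, with vertices
$1,\ldots,n$. Loops and 2-cycles are allowed, and $W$ is not assumed to be
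non-degenerate. We let $J$ be the Jacobian algebra, and $\cat$ the
generalized cluster category~\cite{Am}. Its canonical cluster tilting object
$T$ has endomorphism algebra $J$. The group $K_0(\cat)$ is no longer assumed
to be finite.

\subsection{Statement of the result}

The Caldero--Chapoton function with principal coefficients of an object $M$
is
$$X_M(x,y)=x^{\ind M}\sum_e\chi(\gr_eGM)\,x^{Be}y^e.$$
The \emph{Caldero--Chapoton algebra} $\ac_{Q,W}$ is the
$\zb[y_1^{\pm1},\ldots,y_n^{\pm1}]$-span of these functions,
cf.~\cite{CLS}, \cite{GLFS3}. The generic functions $X_g(x,y)$, $g\in\zb^n$,
are defined as in section~\ref{ssection: characters}.

Every cycle of $Q$ lies in one strongly connected component. Each component
thus carries a potential, and has a finite-dimensional Jacobian algebra. A
quiver is \emph{symmetric} if, for all $i$ and $j$, it has as many arrows
from $i$ to $j$ as from $j$ to $i$.

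\begin{theo}\label{theo: qp}
Assume that $J$ is generically tame or, more generally, that the Jacobian
algebra of each strongly connected component of $Q$ is generically tame. This
holds if each component is symmetric or has a Jacobian algebra of finite or
tame representation type.

Then the generic functions $X_g(x,y)$, $g\in\zb^n$, form a basis of
$\ac_{Q,W}$ over $\zb[y_1^{\pm1},\ldots,y_n^{\pm1}]$, and $\ac_{Q,W}$ is
finitely generated.
\end{theo}

\begin{cor}\label{cor: surfaces}
Let $(Q,W)$ be the quiver with potential associated in~\cite{LF} with a
triangulation of a closed surface of positive genus with one puncture. Then
the generic functions form a basis of $\ac_{Q,W}$.
\end{cor}

\begin{proof}
The Jacobian algebra is finite-dimensional by~\cite{La}, and tame
by~\cite{GLFS1}.
\end{proof}

Theorem~\ref{theo: qp} also applies to wild algebras. For instance, one may
join the quivers of several such surfaces by any number of arrows, as long as
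no new cycle is created. After any specialization of the $y_i$ to Laurent
monomials in frozen variables, the generic functions still span the
Caldero--Chapoton algebra. They remain linearly independent if the extended
exchange matrix has full rank. We make no claim on linear independence in the
other cases.

\subsection{Symmetric quivers}

\begin{lem}\label{lem: symmetric}
If $Q$ is symmetric, then all weights of $J$ are rigid. In particular, $J$ is
generically tame.
\end{lem}

\begin{proof}
We have $B=0$. Let $g\in L$. Formula~(\ref{eq: fei}) does not use any
assumption on $K_0(\cat)$. Choose $m$ for which it holds, and let $M$ be an
object of index $mg$ achieving the minimum.

Assume that $M$ is not rigid. By~(\ref{eq: ext}), we have
$\Hom(FM,GM)\neq0$. Since $F$ is full, there is a triangle
$M\fl Y\fl M\stackrel{\eps}{\fl}\susp M$ with $F\eps\neq0$. The exact
sequence
$$FM\stackrel{F\eps}{\longrightarrow}GM\longrightarrow GY\longrightarrow GM$$
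shows that $\dim GY<2\dim GM$. As $\ind Y=2mg$ by~(\ref{eq: additive}), this
contradicts~(\ref{eq: fei}) for $2m$.

Hence $M$ belongs to $\add R$ for some cluster tilting object $R$. The
$\ind R_i$ form a basis of $L$, so that the multiplicities of the $R_i$ in
$M$ are divisible by $m$. Thus $M=N^m$ for a rigid object $N$ of index $g$.
By section~\ref{ssection: tame}, the object $N$ is the cone of a general
presentation. As in the proof of lemma~\ref{lem: minimal}, it is then the
cone of a morphism of weight $g$, and this weight is rigid.
\end{proof}

\subsection{Proof of theorem~\ref{theo: qp}}

Let $\widetilde Q$ be obtained from $Q$ by adding, for each vertex $i$, a
vertex $i'$ and one arrow between $i$ and $i'$. Let $\widetilde\cat$ be the
generalized cluster category of $(\widetilde Q,W)$, and let
$\widetilde T=T\oplus P$ be its canonical cluster tilting object, where $P$
corresponds to the new vertices. We orient the new arrows so that
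$\widetilde\cat(T,P)=0$. The quiver with potential $(\widetilde Q,W)$ is
Jacobi-finite, and the endomorphism algebra of $T$ in $\widetilde\cat$ is
$J$. The matrix $B_{\widetilde T}$ is invertible over $\zb$. By the proof of
lemma~\ref{lem: k0}, the group $K_0(\widetilde\cat)$ vanishes.

We first show that $\widetilde T$ is linked to $\susp\widetilde T$. Our
assumption allows us to write $\widetilde T=T^1\oplus\cdots\oplus T^r$, where
each $\End T^i$ is generically tame and $\widetilde\cat(T^i,T^j)=0$ for
$i<j$. Indeed, take first the strongly connected components of $Q$ in a
suitable order (or $T$ itself, if $J$ is generically tame), and then the new
vertices. For $0\leq k\leq r$, put
$$R^k=\susp T^1\oplus\cdots\oplus\susp T^k\oplus T^{k+1}\oplus\cdots\oplus T^r.$$
This object is rigid, because
$\widetilde\cat(\susp T^i,\susp T^j)=0$ for $i<j$. It has $2n$
indecomposable summands, so that it is cluster tilting~\cite{AIR}.

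Let $U$ be the sum of the $\susp T^i$ for $i<k$ and of the $T^j$ for $j>k$.
It is a common summand of $R^{k-1}$ and $R^k$. We have
$\widetilde\cat(T^k,U)=0$ and $\widetilde\cat(U,\susp T^k)=0$. Therefore both
$\End R^{k-1}/(U)$ and $\End R^k/(U)$ are isomorphic to $\End T^k$. Hence
$R^{k-1}$ and $R^k$ form a tame pair, and theorem~\ref{theo: main} applies to
$\widetilde\cat$ and $\widetilde T$.

Now let $f:T^-\fl T^+$ be a morphism in $\add T$. Denote by $M$ its cone in
$\cat$, and by $\widetilde M$ its cone in $\widetilde\cat$. The space
$\widetilde\cat(P,\susp^2T)$ is dual to $\widetilde\cat(T,P)$, so that it
vanishes. Hence $G_{\widetilde T}\widetilde M$ vanishes at the new vertices,
and it is the $J$-module $GM$. Put $y_i=x_{i'}^{\pm1}$, the exponent being
the $(i',i)$ entry of $B_{\widetilde T}$. Then
$X_{\widetilde M}=X_M(x,y)$. In particular, we have $X_{(g,0)}=X_g(x,y)$.

Let $X_h$ occur in the expansion of $X_{\widetilde M}$, and write
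$h=(g,h_P)$. By lemma~\ref{lem: support}, the module $G_{\widetilde T}M_h$
vanishes at the new vertices. If the coordinate of $h$ at $i'$ were negative,
this module would contain the simple module at $i'$. Thus $h_P$ is
non-negative. Since $\widetilde\cat(T,P)=0$, every morphism of weight $h$ is
the direct sum of a morphism of weight $(g,0)$ and of a morphism $0\fl P'$
with $P'\in\add P$. Consequently, $X_h$ is the product of $X_g(x,y)$ and of a
Laurent monomial in the $y_i$.

This shows that the generic functions span $\ac_{Q,W}$. They are linearly
independent, because their terms of degree zero in $y$ are the distinct
monomials $x^g$. Finally, we have $\ell(h)=\ell(g,0)$. The induction at the
end of section~\ref{ssection: end}, restricted to the vectors $(g,0)$,
therefore shows that $\ac_{Q,W}$ is finitely generated. The second sentence
of the theorem follows from section~\ref{ssection: tame} and
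lemma~\ref{lem: symmetric}, which concludes the proof.

\end{document}
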